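\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\TGeo}{\mathrm{TGeo}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\rmd}{\mathrm{d}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

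\begin{document}

\title[Measure contraction for Lipschitz spacetimes]{A short proof of the timelike measure contraction property for Lipschitz spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Braun and S\'alamo Candal. On a globally hyperbolic spacetime with locally Lipschitz metric and weight, a distributional lower bound $K$ on the timelike $N$-Bakry--\'Emery--Ricci curvature implies the timelike measure contraction property $\TMCP(K,N)$.

After smoothing the metric, we treat the curvature error as the source term of a linear differential inequality along the geodesics from a point. One change of variables controls this term in $L^{N-1}$. The proof needs no localization, no Kantorovich potentials, and no prior diameter bound. The sharp timelike Bonnet--Myers inequality becomes a corollary.
\end{abstract}

\maketitle
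\tableofcontents

\section{Introduction}

This note has one aim: to pass from distributional to synthetic timelike Ricci curvature bounds on Lipschitz spacetimes by elementary means. The result is due to Braun--S\'alamo Candal \cite{BS}. We recover it in full generality from an estimate for the Jacobian of the exponential map of a smooth metric.

\subsection{Background}

A lower bound on the timelike Ricci curvature of a nonsmooth spacetime can be understood in two ways. The \emph{analytic} one reads the Ricci tensor as a distribution. This makes sense for locally Lipschitz metrics, such as those of impulsive waves and thin shells. The \emph{synthetic} one, developed by Cavalletti--Mondino \cite{CM} after McCann \cite{Mc} and Mondino--Suhr \cite{MS}, is an entropy inequality along geodesics of probability measures. We use the variant of Braun \cite{Br}, which has sharp distortion coefficients.

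For $C^1$ metrics, Braun--Calisti \cite{BC} showed that analytic bounds imply synthetic ones. For Lipschitz metrics, mollification preserves a curvature bound only up to an error that is small in $L^p$, cf.~Calisti et al.~\cite{CGHKS}. Stability theorems that require pointwise bounds on the approximating metrics, like that of Mondino--Ryborz--S\"amann \cite{MRS}, therefore do not apply directly.

The only proof we know in this regularity is that of \cite{BS}. It first derives a Bonnet--Myers inequality from localization and a diameter estimate in the style of Aubry \cite{Au}. This allows the use of Ketterer's bound on the defect of distortion coefficients \cite{Ke}. That bound is integrated along optimal transports between absolutely continuous measures, using area and coarea formulas for Kantorovich potentials. One then passes to the Lipschitz limit, and finally shrinks one marginal to a point.

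\subsection{From distributional bounds to measure contraction}

In the next three statements, $(M,g,\m)$ is a globally hyperbolic weighted Lipschitz spacetime, $K\in\R$, $N\in[\dim M,\infty)$, and $\Ric_{g,\m,N}\geq K$ timelike distributionally. The terminology is that of \cite{BS} and is recalled in \S\S\ref{S:analytic} and \ref{S:synthetic}.

\begin{theorem}[Timelike measure contraction property {\cite[Thm.~6.1]{BS}}]\label{T:main}
The triple $(M,g,\m)$ satisfies $\TMCP(K,N)$.
\end{theorem}

We deduce this from an inequality between measures, modeled on Ohta's definition of the measure contraction property for metric measure spaces \cite{Oh}. Being linear, it passes to limits easily. Let $\TGeo$ be the set of timelike affinely parametrized maximizing geodesics $\gamma\colon[0,1]\to M$, and let $\ev_t(\gamma):=\gamma_t$.

\begin{theorem}[Contraction inequality]\label{T:contr}
Let $o\in M$ and let $Y\subset M$ be compact. There is a finite measure $\bfeta$, concentrated on the elements of $\TGeo$ starting at $o$, such that $(\ev_1)_\sharp\bfeta$ is the restriction of $\m$ to $Y\cap I^+(o)$ and
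\begin{equation}\label{E:contr}
(\ev_t)_\sharp\big[\tau_{K,N'}^{(t)}(|\dot\gamma|)^{N'}\,\bfeta\big]\leq\m
\end{equation}
for every $N'\in[N,\infty)$ and every $t\in(0,1)$.
\end{theorem}

\begin{corollary}[Timelike Bonnet--Myers inequality {\cite[Thm.~5.1]{BS}}]\label{C:BM}
If $K>0$, the time separation satisfies $l\leq\pi\sqrt{(N-1)/K}$ on $M^2$.
\end{corollary}

The inequality for two absolutely continuous marginals in \cite[Prop.~6.2]{BS} is not needed here. It follows by the same method, as we show in Appendix~\ref{S:two}.

\subsection{The argument and its sources}

Suppose that $g$ and $\m$ are smooth and that the bound $K=0$ holds up to an error $\omega\geq0$. Set $p:=N-1$. Contraction by the factor $t$ along the geodesics from $o$ has Jacobian $j_t=t\,u(t)^p$, where $u(0)=0$, $u(1)=1$, and $u''\leq\omega u$. Green's formula gives
\[
t^{N/p}\leq j_t^{1/p}+\int_0^1\omega(\gamma_s)\,j_s^{1/p}\d s.
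\]
Now take the $L^p$-norm with respect to the endpoint $\gamma_1$. The weight $j_s$ is exactly the Jacobian needed to change variables, so the last term contributes at most $\|\omega\|_{L^p}$. For $K>0$ we truncate the distortion coefficients below their pole and remove the truncation at the end by Fatou's lemma. This replaces the a priori diameter bound.

The overall scheme of smoothing, estimating, and taking a limit is that of \cite{BC,BS}. Our regularization is a weighted version of the one by Calisti et al.~\cite[Prop.~3.1]{CGHKS}, which builds on Chru\'sciel--Grant \cite{CG}, Graf \cite{Gr}, and Friedrichs \cite{Fr}. We prove it in full. The velocity bound for geodesics comes from Lange--Lytchak--S\"amann \cite[\S3]{LLS} and is used for the same purpose in \cite{CGHKS,BS}. Integrating a curvature error against the radial volume element is a classical device, cf.~Gallot \cite{Ga} and Petersen--Wei \cite{PW}. It is related to the segment inequality of Cheeger--Colding \cite{CC}, whose Lorentzian version by Graf et al.~\cite{GKOS} underlies \cite{CGHKS}. Our contribution is Proposition~\ref{P:smooth} and the direct route from it to Theorem~\ref{T:main}.

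No result of \cite{BS} is used. Besides textbook material and the reverse triangle inequality for the transport cost, the main proof quotes only Theorems~\ref{T:causal} and \ref{T:cut}. Neither involves a curvature bound.

\subsection{Organization}

In \S\ref{S:analytic}, we smooth the metric and control the geodesics of the approximations. In \S\ref{S:synthetic}, we recall the synthetic condition and prove two elementary lemmas. The smooth estimate is proved in \S\ref{S:smooth}, and the three statements above in \S\ref{S:main}. Appendix~\ref{S:two} treats two absolutely continuous marginals.

\section{Analytic timelike Ricci curvature bounds}\label{S:analytic}

\subsection{Lipschitz spacetimes}

Let $M$ be a connected smooth manifold of dimension $d\geq2$. Let $g$ be a locally Lipschitz metric of signature $+,-,\dots,-$, time oriented by a smooth timelike vector field $Z$. We fix a smooth Riemannian metric $r$ with Levi-Civita connection $D$. Multiplying $r$ by a positive function, we arrange that $r(Z,Z)<g(Z,Z)$.

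Causal curves are locally Lipschitz and future-directed. The time separation $l(x,y)$ is the supremum of the $g$-lengths of causal curves from $x$ to $y$, with $\sup\emptyset:=-\infty$. Its positive part is $l_+$. We write $J(X,Y):=J^+(X)\cap J^-(Y)$.

We always assume \emph{global hyperbolicity}: the sets $J(x,y)$ are compact, and the causal curves in any given compact set have uniformly bounded $r$-length. Equivalently, there is a Cauchy hypersurface, cf.~S\"amann \cite[Thms.~5.7, 5.9]{Sa}. We use the following facts from \cite[Cor.~3.4, Prop.~6.4]{Sa}, Kunzinger--S\"amann \cite[Thms.~3.28, 5.12]{KS}, and Lange--Lytchak--S\"amann \cite[\S1.1]{LLS}.

\begin{theorem}[Causality of Lipschitz spacetimes]\label{T:causal}
The following hold.
\begin{enumerate}
\item If $X,Y\subset M$ are compact, so is $J(X,Y)$.
\item The function $l_+$ is finite and continuous, and $l(x,y)>0$ if and only if $x\ll y$.
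\item If $x\ll y$, some causal curve from $x$ to $y$ has length $l(x,y)$. Every such curve has a $C^{1,1}$ parametrization on $[0,1]$ with constant speed $|\dot\gamma|:=\sqrt{g(\dot\gamma,\dot\gamma)}=l(x,y)$, in which it solves the geodesic equation in Filippov's sense.
\end{enumerate}
\end{theorem}

The parametrized curves in (iii) form the set $\TGeo$. They satisfy $l(\gamma_s,\gamma_t)=(t-s)|\dot\gamma|$ for $s<t$. Since they can be approximated in $C^1$ by smooth timelike curves with the same endpoints, defining $l$ through smooth curves, as in \cite{BS}, gives the same $l_+$.

The reference measure is $\m=e^{-f}\vol_g$, with $f$ locally Lipschitz. We call $(M,g,\m)$ a \emph{globally hyperbolic weighted Lipschitz spacetime}. For $N\in[d,\infty)$, set
\[
\Ric_{g,\m,N}:=\Ric_g+\Hess_gf-\frac{\rmd f\otimes\rmd f}{N-d}.
\]
If $N=d$, we require $f$ to be constant and omit the last term. In terms of the pair $w:=(g,f)$, the coordinate formulas show that
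\begin{equation}\label{E:quasi}
\Ric_{g,\m,N}=A(w)\,D^2w+B(w,Dw),
\end{equation}
where $A$ and $B$ are smooth in the base point and in their arguments, and $A(w)$ is linear. This is a tensor distribution: for Lipschitz $a$ and bounded $h$, the product $a\,\partial_kh$ means $\partial_k(ah)-(\partial_ka)h$.

\begin{definition}[Distributional curvature bound]
We say $\Ric_{g,\m,N}\geq K$ \emph{timelike distributionally} if $(\Ric_{g,\m,N}-Kg)(X,X)$ is a nonnegative distribution for every smooth timelike vector field $X$.
\end{definition}

This condition is invariant under time reversal. It persists when $N$ is increased, because $\rmd f\otimes\rmd f\geq0$.

\subsection{Smoothing the metric}

For sequences of tensor fields, write $S_n\approx T_n$ if $S_n-T_n$ is locally essentially bounded, uniformly in $n$, and tends to zero almost everywhere. In that case it tends to zero locally in $L^p$ for every $p<\infty$. Let $\zeta_\varepsilon\geq0$ be a standard mollifier on $\R^d$, supported in the ball of radius $\varepsilon$.

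\begin{lemma}[Friedrichs' lemma]\label{L:Fr}
Let $a\colon\R^d\to\R$ be Lipschitz and $h\in L^\infty(\R^d)$. The functions
\[
h*\zeta_\varepsilon-h,\qquad \varepsilon\,\partial_k(h*\zeta_\varepsilon),\qquad (a\,\partial_kh)*\zeta_\varepsilon-a\,\partial_k(h*\zeta_\varepsilon)
\]
are bounded uniformly in $\varepsilon$ and tend to zero almost everywhere as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
At $x$, each of them equals $\int\kappa_\varepsilon(x,y)\,[h(y)-h(x)]\d y$, where $\kappa_\varepsilon(x,y)$ is, respectively,
\[
\zeta_\varepsilon(x-y),\qquad\varepsilon\,(\partial_k\zeta_\varepsilon)(x-y),\qquad\frac{\partial}{\partial y^k}\big[(a(x)-a(y))\,\zeta_\varepsilon(x-y)\big].
\]
Here we used that the last two kernels have integral zero in $y$. All three are $O(\varepsilon^{-d})$ and vanish for $|x-y|>\varepsilon$. Hence the integrals are uniformly bounded and tend to zero at every Lebesgue point of $h$.
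\end{proof}

\begin{proposition}[Regularization]\label{P:reg}
There are smooth Lorentzian metrics $g_n$, time oriented by $Z$, and smooth measures $\m_n=e^{-f_n}\vol_{g_n}$ with the following properties.
\begin{enumerate}
\item We have $g_n\leq g_{n+1}\leq g$ as quadratic forms, and $(M,g_n)$ is globally hyperbolic.
\item We have $g_n\to g$ and $f_n\to f$ locally uniformly, and $Dg_n$ is locally bounded uniformly in $n$. If $f$ is constant, then $f_n=f$.
\item For all $K$ and $N$ with $\Ric_{g,\m,N}\geq K$ timelike distributionally, there are nonnegative continuous functions $\omega_n\approx0$ on $M$ with this property. If $V\subset TM$ is a compact set of future-directed $g$-timelike vectors, then for all large $n$,
\[
\Ric_{g_n,\m_n,N}(v,v)\geq K\,g_n(v,v)-\omega_n\,|v|_r^2\quad\text{for every }v\in V.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\chi_\alpha)$ be a locally finite smooth partition of unity, each $\chi_\alpha$ having compact support in a chart $U_\alpha$. Put $\varepsilon_n:=3^{-n}$ for $n\geq1$. For a tensor distribution $T$, let $T^{\alpha,n}$ be its componentwise convolution with $\zeta_{b_\alpha\varepsilon_n}$ in $U_\alpha$. As $g$ is locally Lipschitz, we can choose $b_\alpha>0$ so small that, for all $n$, these convolutions are defined near $\spt\chi_\alpha$ and $-\varepsilon_nr\leq g^{\alpha,n}-g\leq\varepsilon_nr$ there. Set
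\[
g_n:=\sum_\alpha\chi_\alpha\,g^{\alpha,n}-2\varepsilon_nr,\qquad f_n:=\sum_\alpha\chi_\alpha\,f^{\alpha,n}.
\]

Then $g-3\varepsilon_nr\leq g_n\leq g-\varepsilon_nr$, so $g-r\leq g_n\leq g_{n+1}\leq g$. Thus $g_n$ is positive on $Z$ and negative definite on the $g$-orthogonal complement of $Z$, so it is Lorentzian. Every $g_n$-causal curve is $g$-causal, so a Cauchy hypersurface for $g$ is one for $g_n$. This proves (i).

Near $\spt\chi_\alpha$, the Lipschitz continuity of $w$ and the first two claims of Lemma~\ref{L:Fr}, applied to the first derivatives of $w$, give
\[
w^{\alpha,n}-w=O(\varepsilon_n),\qquad Dw^{\alpha,n}\approx Dw,\qquad\varepsilon_nD^2w^{\alpha,n}\approx0.
\]
We have $Dr=0$, $\sum_\alpha D\chi_\alpha=0$, and $\sum_\alpha D^2\chi_\alpha=0$. By the Leibniz rule, the same three relations therefore hold for $w_n:=(g_n,f_n)$, and $D^2w_n\approx\sum_\alpha\chi_\alpha D^2w^{\alpha,n}$. In particular, (ii) holds.

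Since $A(w_n)-A(w)=O(\varepsilon_n)$ locally, \eqref{E:quasi} yields
\begin{align*}
\Ric_{g_n,\m_n,N}&\approx A(w)\,D^2w_n+B(w,Dw)\\
&\approx\sum_\alpha\chi_\alpha\big[A(w)\,D^2w^{\alpha,n}+B(w,Dw)\big]
\approx\sum_\alpha\chi_\alpha\,(\Ric_{g,\m,N})^{\alpha,n}.
\end{align*}
For the last step, write \eqref{E:quasi} in $U_\alpha$ as $A(w)\,\partial^2w$ plus locally bounded terms. Apply the third claim of Lemma~\ref{L:Fr} to the former and the first claim to the latter. With $S:=\Ric_{g,\m,N}-Kg$, we conclude that the smooth tensor
\[
E_n:=\Ric_{g_n,\m_n,N}-Kg_n-\sum_\alpha\chi_\alpha\,S^{\alpha,n}
\]
satisfies $E_n\approx0$. Let $\omega_n:=|E_n|_r$.

It remains to show that $S^{\alpha,n}(v,v)\geq0$ for large $n$ whenever $v\in V$ is based at a point $x\in\spt\chi_\alpha$. Only finitely many $\alpha$ occur. Extend $v$ with constant components in $U_\alpha$. For large $n$, uniformly in $v\in V$, this field is future-directed timelike on the coordinate ball of radius $2b_\alpha\varepsilon_n$ about $x$. Interpolating with $Z$ by a cutoff function gives a smooth timelike field $X$ on $M$ that agrees with it near the support of $\zeta_{b_\alpha\varepsilon_n}(x-\cdot)$. Then $S^{\alpha,n}(v,v)$ is the nonnegative distribution $S(X,X)$ tested against this nonnegative function.
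\end{proof}

\subsection{Geodesics of the approximations}

We fix these sequences from now on. Objects defined by $g_n$ carry the subscript $n$.

\begin{lemma}[Compactness of geodesics]\label{L:geo}
Let $X\subset M$ be compact and $C:=J(X,X)$. Let $G_n$ be the set of curves in $\TGeo_n$ with both endpoints in $X$.
\begin{enumerate}
\item The functions $l_{n,+}$ increase to $l_+$ locally uniformly.
\item There is $c_0>0$ such that, for all $n$, every $\gamma\in G_n$ lies in $C$ and satisfies $|\dot\gamma|_r\leq c_0$. The closure $G$ of $\bigcup_nG_n$ in $C^1([0,1];M)$ is compact.
\item Let $\bfeta_n$ be finite measures concentrated on $G_n$ that converge narrowly on $G$, along a subsequence, to $\bfeta$. Then every $\gamma\in\spt\bfeta$ with $\gamma_0\ll\gamma_1$ belongs to $\TGeo$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Proposition~\ref{P:reg}(i) gives $l_{n,+}\leq l_{n+1,+}\leq l_+$. If $x\ll y$, a curve in $\TGeo$ from $x$ to $y$ is $C^1$ and timelike. Hence it is $g_n$-timelike for large $n$, and its $g_n$-length tends to $l(x,y)$. So $l_{n,+}\to l_+$ pointwise, and Dini's theorem applies.

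(ii) Each $\gamma\in G_n$ is $g$-causal. It therefore lies in $C$, and its $r$-length is at most some $L$ depending only on $C$. By Proposition~\ref{P:reg}(ii), the geodesic equation of $g_n$ gives $|D_t\dot\gamma|_r\leq b\,|\dot\gamma|_r^2$ with $b$ independent of $n$. Thus $|(\log|\dot\gamma|_r)'|\leq b\,|\dot\gamma|_r$. As $\min|\dot\gamma|_r\leq L$, we get $|\dot\gamma|_r\leq c_0:=Le^{bL}$. Then $|D_t\dot\gamma|_r\leq b\,c_0^2$, and the Arzel\`a--Ascoli theorem applies.

(iii) Every neighborhood of $\gamma$ has positive $\bfeta_n$-measure for all large $n$ in the subsequence. So $\gamma$ is a $C^1$-limit of curves $\gamma^k\in G_{n_k}$ with $n_k\to\infty$. By (i),
\[
g(\dot\gamma,\dot\gamma)=\lim_{k\to\infty}g_{n_k}(\dot\gamma^k,\dot\gamma^k)=\lim_{k\to\infty}l_{n_k}(\gamma^k_0,\gamma^k_1)^2=l(\gamma_0,\gamma_1)^2>0.
\]
Hence $\gamma$ is a future-directed timelike maximizer with constant speed.
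\end{proof}

The $C^0$ and $C^1$ topologies agree on the compact set $G$, so we may regard measures on $G$ as measures on $C^0([0,1];M)$.

\section{Synthetic timelike Ricci curvature bounds}\label{S:synthetic}

\subsection{Distortion coefficients}

For $\lambda\in\R$, let $\sin_\lambda$ solve $u''+\lambda u=0$ with $u(0)=0$ and $u'(0)=1$. For $t\in[0,1]$, put $\sigma_\lambda^{(t)}:=\sin_\lambda(t)/\sin_\lambda(1)$ if $\lambda<\pi^2$, and $\sigma_\lambda^{(t)}:=\infty$ otherwise. With $0\cdot\infty:=0$, the distortion coefficients are
\[
\tau_{K,N}^{(t)}(\theta):=t^{1/N}\big[\sigma^{(t)}_{K\theta^2/(N-1)}\big]^{1-1/N},\qquad\theta\geq0.
\]
For $\delta\in(0,1)$, we define their truncations by
\[
\tau_{K,N,\delta}^{(t)}(\theta):=t^{1/N}\big[\sigma^{(t)}_{\lambda_\delta(\theta)}\big]^{1-1/N},\qquad\lambda_\delta(\theta):=\min\Big\{\frac{K\theta^2}{N-1},\,\pi^2-\delta\Big\}.
\]
For $t\in(0,1)$, these are positive, finite, and continuous in $\theta$. As $\delta\to0$, they converge to $\tau_{K,N}^{(t)}(\theta)$ for every $\theta$, including those where the limit is infinite.

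\begin{lemma}[Comparison with a source term]\label{L:Green}
Let $\lambda<\pi^2$. Suppose $u\in C^0([0,1])\cap C^2((0,1])$ satisfies $u''+\lambda u\leq F$ on $(0,1]$, where $F\in C^0([0,1])$ is nonnegative. Then for every $t\in(0,1)$,
\[
\sigma_\lambda^{(1-t)}u(0)+\sigma_\lambda^{(t)}u(1)\leq u(t)+c\int_0^1s(1-s)\,F(s)\d s.
\]
The constant $c$ can be chosen uniformly for $\lambda$ in compact subsets of $(-\infty,\pi^2)$.
\end{lemma}

\begin{proof}
For $a\in(0,t)$, integrating by parts on $[a,t]$ and $[t,1]$ gives Green's formula
\begin{align*}
&\sin_\lambda(1-t)\,u(a)+\sin_\lambda(t-a)\,u(1)-\sin_\lambda(1-a)\,u(t)\\
&\qquad=\int_a^1\sin_\lambda(\min\{s,t\}-a)\,\sin_\lambda(1-\max\{s,t\})\,(u''+\lambda u)(s)\d s.
\end{align*}
On $[0,1]$ we have $0\leq\sin_\lambda(x)\leq c_1x$, with $c_1$ locally uniform in $\lambda$. So the kernel lies between $0$ and $c_1^2\,s(1-s)$. Insert $u''+\lambda u\leq F$, let $a\to0$, and divide by $\sin_\lambda(1)>0$.
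\end{proof}

\subsection{Timelike measure contraction property}

For $q\in(0,1)$ and Borel probability measures $\mu,\nu$ on $M$, let $\ell_q(\mu,\nu)$ be the supremum of $\|l\|_{L^q(\varpi)}$ over all couplings $\varpi$ of $\mu$ and $\nu$ concentrated on the causal relation. It obeys the reverse triangle inequality, cf.~Eckstein--Miller \cite{EM} and McCann \cite{Mc}. A \emph{$q$-geodesic} is a curve $(\mu_t)_{t\in[0,1]}$ with
\[
\ell_q(\mu_s,\mu_t)=(t-s)\,\ell_q(\mu_0,\mu_1)\in(0,\infty)\quad\text{for all }s<t.
\]
An \emph{$\ell_q$-optimal dynamical coupling} is a probability measure $\bpi$ on $\TGeo$ such that $(\ev_0,\ev_1)_\sharp\bpi$ attains the supremum for its marginals. If these marginals have compact support, then $\mu_t:=(\ev_t)_\sharp\bpi$ is a $q$-geodesic. Indeed, the coupling $(\ev_s,\ev_t)_\sharp\bpi$ shows $\ell_q(\mu_s,\mu_t)\geq(t-s)\,\ell_q(\mu_0,\mu_1)$, and the reverse triangle inequality forces equality.

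The \emph{R\'enyi entropy} of $\mu$ is $\mathscr{S}_N(\mu\mid\m):=-\int\rho^{1-1/N}\d\m$, where $\rho$ is the density of the $\m$-absolutely continuous part of $\mu$.

\begin{definition}[Timelike measure contraction property \cite{Br,BS}]
We say $\TMCP^-(K,N)$ holds if the following is true for every $o\in M$ and every compactly supported probability measure $\mu_1=\rho_1\m$ concentrated on $I^+(o)$. For some $q\in(0,1)$, there are a $q$-geodesic $(\mu_t)$ and an $\ell_q$-optimal dynamical coupling $\bpi$ from $\delta_o$ to $\mu_1$ such that
\begin{equation}\label{E:TMCP}
\mathscr{S}_{N'}(\mu_t\mid\m)\leq-\int\tau_{K,N'}^{(t)}(|\dot\gamma|)\,\rho_1(\gamma_1)^{-1/N'}\d\bpi(\gamma)
\end{equation}
for all $N'\in[N,\infty)$ and $t\in[0,1]$. We say $\TMCP(K,N)$ holds if $\TMCP^-(K,N)$ holds for both time orientations.
\end{definition}

\begin{lemma}[From measures to entropy]\label{L:ent}
Let $\bpi$ be a probability measure on $\TGeo$, and let $H$ be a Borel function that is positive $\bpi$-a.e. If $(\ev_t)_\sharp[H^N\bpi]\leq\m$, then
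\[
\mathscr{S}_N((\ev_t)_\sharp\bpi\mid\m)\leq-\int H\d\bpi.
\]
\end{lemma}

\begin{proof}
Since $H>0$, the hypothesis shows that $(\ev_t)_\sharp\bpi=\rho\,\m$ for some density $\rho$. In particular, $0<\rho(\gamma_t)<\infty$ for $\bpi$-a.e.~$\gamma$. By H\"older's inequality,
\[
\int H\d\bpi\leq\Big[\int H^N\rho(\gamma_t)^{1-1/N}\d\bpi\Big]^{1/N}\Big[\int\rho(\gamma_t)^{-1/N}\d\bpi\Big]^{1-1/N}.
\]
The second integral on the right equals $\int\rho^{1-1/N}\d\m$. By hypothesis, the first is at most this number.
\end{proof}

\section{The smooth estimate}\label{S:smooth}

In this section only, $g$ and $f$ are \emph{smooth}. We fix $o\in M$ and $N\in[d,\infty)$, and write $p:=N-1\geq1$.

\subsection{Radial Jacobians}

We recall the standard description of the complement of the timelike cut locus, cf.~Beem--Ehrlich--Easley \cite[Ch.~9]{BEE} and Treude \cite[Thm.~3.2.31, Prop.~3.2.32]{Tr}.

\begin{theorem}[Normal coordinates]\label{T:cut}
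There is an open set $\tilde\Omega\subset T_oM$ of future-directed timelike vectors, with $t\tilde\Omega\subset\tilde\Omega$ for $t\in(0,1]$, that $\exp_o$ maps diffeomorphically onto an open subset $\Omega$ of full measure in $I^+(o)$. For $y\in\Omega$, the curve $\gamma^y_t:=\exp_o(t\exp_o^{-1}(y))$ belongs to $\TGeo$.
\end{theorem}

For $t\in(0,1]$, the map $y\mapsto\gamma_t^y$ is thus a diffeomorphism from $\Omega$ onto its image. Let $j_t(y)$ be its Jacobian with respect to $\m$. Every Borel function $\psi\geq0$ satisfies
\begin{equation}\label{E:change}
\int_\Omega\psi(\gamma_t^y)\,j_t(y)\d\m(y)\leq\int_M\psi\d\m.
\end{equation}

We recall the usual computation of $j_t$ along $\gamma=\gamma^y$. In a parallel orthonormal frame of $\dot\gamma^\perp$, let $P(t)$ be the matrix of Jacobi fields with $P(0)=0$ and $P'(0)=\mathrm{Id}$. The differential of $\exp_o$ at $t\dot\gamma_0$ has determinant $t^{1-d}\det P(t)>0$. Therefore
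\begin{equation}\label{E:factor}
j_t(y)=t\,u(t)^p,\qquad u(t):=\Big[\frac{e^{-f(\gamma_t)}\det P(t)}{e^{-f(\gamma_1)}\det P(1)}\Big]^{1/p}.
\end{equation}
The function $u$ is continuous on $[0,1]$, smooth and positive on $(0,1]$, and satisfies $u(0)=0$ and $u(1)=1$.

The matrix $U:=P'P^{-1}$ is symmetric and obeys the traced Riccati equation $\tr U'+\tr U^2+\Ric_g(\dot\gamma,\dot\gamma)=0$. Hence $z:=p\,u'/u=\tr U-\rmd f(\dot\gamma)$ satisfies
\[
z'+\Ric_{g,\m,N}(\dot\gamma,\dot\gamma)\leq-\frac{(\tr U)^2}{d-1}-\frac{\rmd f(\dot\gamma)^2}{N-d}\leq-\frac{z^2}{p}
\]
by the Cauchy--Schwarz inequality. The term containing $\rmd f$ is absent if $N=d$. Equivalently,
\begin{equation}\label{E:Ray}
p\,u''+\Ric_{g,\m,N}(\dot\gamma,\dot\gamma)\,u\leq0\quad\text{on }(0,1].
\end{equation}

\subsection{Contraction with an error}

\begin{proposition}[Contraction with an integral error]\label{P:smooth}
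Let $K\in\R$, $\delta\in(0,1)$, and $\Theta>0$. Let $W\subset\Omega$ be a Borel set and $C\subset M$ a compact set. Let $\omega\geq0$ be a continuous function on $M$. Assume that for every $y\in W$, the geodesic $\gamma=\gamma^y$ lies in $C$, has speed $|\dot\gamma|\leq\Theta$, and satisfies
\[
\Ric_{g,\m,N}(\dot\gamma,\dot\gamma)\geq K|\dot\gamma|^2-\omega\circ\gamma\quad\text{on }[0,1].
\]
Then for every $t\in(0,1)$ and every Borel function $\varphi\colon M\to[0,1]$,
\[
\Big[\int_W\varphi(\gamma_t^y)\,\tau_{K,N,\delta}^{(t)}(l(o,y))^N\d\m(y)\Big]^{1/p}\leq\Big[\int_M\varphi\d\m\Big]^{1/p}+c\,\|\omega\|_{L^p(C,\m)},
\]
where $c$ depends only on $K$, $N$, $\delta$, and $\Theta$.
\end{proposition}

\begin{proof}
Fix $y\in W$ and put $\lambda:=\lambda_\delta(l(o,y))$, which lies in $[-|K|\Theta^2,\pi^2-\delta]$. Since $u\geq0$ and $p\geq1$, \eqref{E:Ray} gives $u''+\lambda u\leq(\omega\circ\gamma^y)\,u$. By Lemma~\ref{L:Green},
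\[
\sigma_\lambda^{(t)}\leq u(t)+c\int_0^1s\,\omega(\gamma_s^y)\,u(s)\d s.
\]
Multiply by $[t\,\varphi(\gamma_t^y)]^{1/p}\leq1$. By \eqref{E:factor}, $s\,u(s)\leq j_s(y)^{1/p}$, so
\[
\big[\varphi(\gamma_t^y)\,\tau_{K,N,\delta}^{(t)}(l(o,y))^N\big]^{1/p}\leq\big[\varphi(\gamma_t^y)\,j_t(y)\big]^{1/p}+c\int_0^1\big[\omega(\gamma_s^y)^p\,j_s(y)\big]^{1/p}\d s.
\]
Take the $L^p(W,\m)$-norm in $y$ and use Minkowski's integral inequality. The claim follows from \eqref{E:change}, applied to $\varphi$ at time $t$ and to $1_C\,\omega^p$ at each time $s$.
\end{proof}

\section{Main results}\label{S:main}

We return to a Lipschitz triple $(M,g,\m)$ with $\Ric_{g,\m,N}\geq K$ timelike distributionally.

\subsection{The Lipschitz limit}

\begin{proof}[Proof of Theorem~\ref{T:contr}]
Take $C$, $c_0$, and $G$ from Lemma~\ref{L:geo} for $X:=\{o\}\cup Y$. Let $\Omega_n$ and $\gamma^{n,y}$ be given by Theorem~\ref{T:cut} for $g_n$. Define $\bfeta_n$ as the image under $y\mapsto\gamma^{n,y}$ of the restriction of $\m_n$ to $Y\cap\Omega_n$. These measures have bounded mass and live on the compact set $G$. Along a subsequence, which we do not relabel, they converge narrowly to some $\bfeta$.

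The measure $(\ev_1)_\sharp\bfeta_n$ is the restriction of $\m_n$ to $Y\cap I_n^+(o)$. The sets $I_n^+(o)$ increase to $I^+(o)$ by Lemma~\ref{L:geo}(i), and $\rmd\m_n/\rmd\m\to1$ uniformly on $Y$. Hence $(\ev_1)_\sharp\bfeta$ is the restriction of $\m$ to $Y\cap I^+(o)$. By Lemma~\ref{L:geo}(iii), $\bfeta$ is concentrated on curves in $\TGeo$ starting at $o$.

The construction of $\bfeta$ does not involve $N$, and the curvature hypothesis persists when $N$ is increased. It thus suffices to prove \eqref{E:contr} for $N'=N$. Fix $t,\delta\in(0,1)$ and a continuous, compactly supported $\varphi\colon M\to[0,1]$. Set
\[
W_n:=\{y\in Y\cap\Omega_n:l(o,y)>\delta\}.
\]
For large $n$, we have $l_n(o,\cdot)\geq\delta/2$ on $W_n$. Since $g\geq g_n$, the velocities of $\gamma^{n,y}$ for $y\in W_n$ then lie in the compact set
\[
V:=\{v\in TM|_C:v\text{ is future-directed},\ g(v,v)\geq\delta^2/4,\ |v|_r\leq c_0\}.
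\]
By Proposition~\ref{P:reg}(iii), for large $n$ we may apply Proposition~\ref{P:smooth} to $(g_n,\m_n)$ with $W=W_n$, $\omega=c_0^2\,\omega_n$, and any fixed $\Theta>\sup_Yl_+(o,\cdot)$. The constant $c$ is independent of $n$, and $\|\omega_n\|_{L^{N-1}(C,\m_n)}\to0$. Moreover, $l_{n,+}\to l_+$ uniformly on $X^2$, and the truncated coefficient is continuous. Consequently,
\[
\limsup_{n\to\infty}\int\Psi_\delta\d\bfeta_n\leq\int_M\varphi\d\m,
\]
where
\[
\Psi_\delta(\gamma):=1_{\{l_+(o,\gamma_1)>\delta\}}\,\varphi(\gamma_t)\,\tau_{K,N,\delta}^{(t)}(l_+(o,\gamma_1))^N.
\]
This function is nonnegative and lower semicontinuous on $G$, so $\int\Psi_\delta\d\bfeta\leq\int_M\varphi\d\m$. Letting $\delta\to0$, Fatou's lemma gives
\[
\int\varphi(\gamma_t)\,\tau_{K,N}^{(t)}(|\dot\gamma|)^N\d\bfeta(\gamma)\leq\int_M\varphi\d\m.
\]
As $\varphi$ was arbitrary, \eqref{E:contr} holds on open sets, and then on all Borel sets by outer regularity of $\m$.
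\end{proof}

\subsection{Consequences of Theorem~\ref{T:contr}}

Evaluating \eqref{E:contr} at $t=1/2$ on the compact set $J(o,Y)$ shows that the distortion coefficient is finite $\bfeta$-a.e. That is,
\begin{equation}\label{E:finite}
K|\dot\gamma|^2<(N-1)\,\pi^2\quad\text{for }\bfeta\text{-a.e. }\gamma.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C:BM}]
By \eqref{E:finite}, the open set $\{l(o,\cdot)>\pi\sqrt{(N-1)/K}\}$ meets every compact set $Y$ in an $\m$-null set. Hence it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\mu_1=\rho_1\m$ be a compactly supported probability measure concentrated on $I^+(o)$. Take $\bfeta$ from Theorem~\ref{T:contr} for $Y:=\spt\mu_1$, and set
\[
\bpi:=(\rho_1\circ\ev_1)\,\bfeta,\qquad\mu_t:=(\ev_t)_\sharp\bpi.
\]
Then $\bpi$ is a probability measure on $\TGeo$ with endpoint marginals $\delta_o$ and $\mu_1$. These admit only one coupling. So for every $q\in(0,1)$, $\bpi$ is an $\ell_q$-optimal dynamical coupling and $(\mu_t)$ is a $q$-geodesic.

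Let $N'\geq N$ and $t\in(0,1)$, and put $H(\gamma):=\tau_{K,N'}^{(t)}(|\dot\gamma|)\,\rho_1(\gamma_1)^{-1/N'}$. Then $H>0$ holds $\bpi$-a.e., and $H^{N'}\bpi\leq\tau_{K,N'}^{(t)}(|\dot\gamma|)^{N'}\bfeta$. Thus \eqref{E:contr} and Lemma~\ref{L:ent} give \eqref{E:TMCP}. For $t=0$, both sides of \eqref{E:TMCP} vanish. For $t=1$, they agree, because $\tau_{K,N'}^{(1)}(|\dot\gamma|)=1$ a.e.\ by \eqref{E:finite}.

This proves $\TMCP^-(K,N)$. The hypotheses are invariant under time reversal, so $\TMCP(K,N)$ follows.
\end{proof}

\appendix

\section{Two absolutely continuous marginals}\label{S:two}

Nothing above depends on this appendix. We keep the hypotheses of \S\ref{S:main}.

\begin{proposition}[Displacement semiconvexity {\cite[Prop.~6.2]{BS}}]
Let $q\in(0,1)$. Let $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ be compactly supported probability measures such that $x\ll y$ for all $x\in\spt\mu_0$ and $y\in\spt\mu_1$. They admit an $\ell_q$-optimal dynamical coupling $\bpi$ such that for all $N'\in[N,\infty)$ and $t\in[0,1]$,
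\begin{align*}
\mathscr{S}_{N'}((\ev_t)_\sharp\bpi\mid\m)\leq-\int\big[&\tau_{K,N'}^{(1-t)}(|\dot\gamma|)\,\rho_0(\gamma_0)^{-1/N'}\\
&+\tau_{K,N'}^{(t)}(|\dot\gamma|)\,\rho_1(\gamma_1)^{-1/N'}\big]\d\bpi(\gamma).
\end{align*}
\end{proposition}

We use the following facts about \emph{smooth} $g$ and $\m$, due to McCann \cite[Lem.~4.4, Thm.~5.8, Cors.~5.9, 5.11]{Mc} and Braun--Ohta \cite[proof of Thm.~5.9]{BO}. The $\ell_q$-optimal dynamical coupling $\bpi$ of such $\mu_0$ and $\mu_1$ exists and is unique, and $(\ev_t)_\sharp\bpi=\rho_t\m$ for every $t$. For $\bpi$-a.e.~$\gamma$, there are positive $C^2$ functions $L$ and $u$ on $[0,1]$, depending measurably on $\gamma$, such that $L$ is concave and $u$ obeys \eqref{E:Ray}. With $p:=N-1$, for every $t$ they satisfy
\[
j_t:=L(t)\,u(t)^p=\rho_t(\gamma_t)^{-1}\quad\bpi\text{-a.e.}
\]
In particular, $\int\psi(\gamma_t)\,j_t\d\bpi\leq\int_M\psi\d\m$ for Borel $\psi\geq0$, which replaces \eqref{E:change}.

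\begin{proof}
Apply Lemma~\ref{L:geo} to $X:=\spt\mu_0\cup\spt\mu_1$. For large $n$, the function $l_n$ is bounded below on $\spt\mu_0\times\spt\mu_1$ by a positive constant independent of $n$. Let $\bpi_n$ be the optimal dynamical coupling of $\mu_0$ and $\mu_1$ for $g_n$. A subsequence converges narrowly on $G$ to a measure $\bpi$ concentrated on $\TGeo$. It is $\ell_q$-optimal because $l_n\to l$ uniformly on $\spt\mu_0\times\spt\mu_1$. As before, it suffices to treat $N'=N$.

The velocities of the geodesics in $\spt\bpi_n$ lie in a fixed compact set of $g$-timelike vectors, so Proposition~\ref{P:reg}(iii) applies to them for large $n$. Fix $t,\delta\in(0,1)$. For $\bpi_n$-a.e.~$\gamma$, let $L$, $u$, and $j$ be the functions above for $(g_n,\m_n)$. Put $\theta:=l_n(\gamma_0,\gamma_1)$, $\lambda:=\lambda_\delta(\theta)$, and
\[
H_n:=\tau_{K,N,\delta}^{(1-t)}(\theta)\,j_0^{1/N}+\tau_{K,N,\delta}^{(t)}(\theta)\,j_1^{1/N}.
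\]
H\"older's inequality for two-term sums and the concavity of $L$ give the first inequality in
\[
H_n^{N/p}\leq L(t)^{1/p}\big[\sigma_\lambda^{(1-t)}u(0)+\sigma_\lambda^{(t)}u(1)\big]\leq j_t^{1/p}+c\,c_0^2\int_0^1\omega_n(\gamma_s)\,j_s^{1/p}\d s.
\]
The second follows from Lemma~\ref{L:Green} and $s(1-s)\,L(t)\leq L(s)$, which holds for every positive concave $L$. Let $\varphi\colon M\to[0,1]$ be continuous with compact support. Multiplying by $\varphi(\gamma_t)^{1/p}$ and taking $L^p(\bpi_n)$-norms as in Proposition~\ref{P:smooth}, we obtain
\[
\limsup_{n\to\infty}\int\varphi(\gamma_t)\,H_n^N\d\bpi_n\leq\int_M\varphi\d\m.
\]

Set $h_i:=\min\{\rho_i^{-1/N},1/\delta\}$ for $i=0,1$, and
\[
H_\delta(\gamma):=\tau_{K,N,\delta}^{(1-t)}(l(\gamma_0,\gamma_1))\,h_0(\gamma_0)+\tau_{K,N,\delta}^{(t)}(l(\gamma_0,\gamma_1))\,h_1(\gamma_1).
\]
Since $l_n\to l$ and $\rmd\m_n/\rmd\m\to1$ uniformly on the relevant compact sets, $H_n\geq(1-o(1))H_\delta$ holds $\bpi_n$-a.e., with a uniform $o(1)$. Moreover, $\int\varphi(\gamma_t)H_\delta^N\d\bpi_n$ converges to $\int\varphi(\gamma_t)H_\delta^N\d\bpi$. This is clear if the $h_i$ are continuous. In general, approximate $h_i$ in $L^1(\mu_i)$ by continuous functions with values in $[0,1/\delta]$. The error is uniform in $n$ because the endpoint marginals are fixed.

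Letting $\delta\to0$, Fatou's lemma gives $(\ev_t)_\sharp[H^N\bpi]\leq\m$, where $H$ is the integrand in the statement. Lemma~\ref{L:ent} proves the claim for $t\in(0,1)$. The same bound shows that $H$ is finite $\bpi$-a.e. Hence \eqref{E:finite} holds for $\bpi$, and the claim is an equality for $t\in\{0,1\}$.
\end{proof}

\end{document}
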